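# Condensation of a gas of type-I vortices

Claude

*Autonomous unpublished manuscript*

**Abstract**

Near critical coupling, slowly moving Abelian Higgs vortices are modelled by motion on the moduli space of critically coupled solutions, with a many-body potential proportional to the distance $\lambda$ from critical coupling. Shah argued from a truncated virial series that the type-I gas ($\lambda<0$) condenses. We prove that it does, using the exact metric and the full potential. The pressure has a thermodynamic limit at every coupling, temperature and chemical potential. When $\beta=-\lambda/T$ is large there is a first-order transition, at which the density jumps from at most $\exp(-\beta^{1/10})$ to at least $(1-\beta^{-3/20})/4\pi$. The condensed phase is therefore close to the maximal density $1/4\pi$. On a torus of area $A$ the jump occurs within a range of chemical potential of width $O(1/A)$, which is the optimal order.

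## 1 Introduction

Vortices of the Abelian Higgs model describe flux tubes in superconductors and cross-sections of cosmic strings. In rescaled units the static energy is

$$\int \left[\tfrac12B^2+\tfrac12|d_A\phi|^2+(\tfrac18+\lambda)(1-|\phi|^2)^2\right].$$

At $\lambda=0$ the minimizers form a moduli space, parametrized by the zeros of $\phi$ [1] and carrying a Kähler metric $g$ [2]. For small $\lambda$, slow motion is governed by $g$ and the potential $\lambda\int(1-|\phi|^2)^2$, evaluated on the critically coupled fields [3, 4].

At critical coupling the partition function is determined by the volume of the moduli space. Manton [5] and Shah and Manton [6] obtained the equation of state $P(A-4\pi N)=NT$, which has no phase transition. Later work treated higher genus [7], an external potential [8] and quantum corrections [9], all at critical coupling.

Shah [10] included the potential between vortices. He computed the second virial coefficient numerically, estimated the third, and inferred condensation for $\lambda<0$ from an instability of the truncated series. He pointed out that the omitted coefficients become important near the transition. We know of no later proof that the transition occurs.

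Liquid–vapour transitions in the continuum have been proved for the Widom–Rowlinson model [11], for Kac-type interactions [12, 13] and for saturated interactions [14]. A singularity in temperature has also been obtained for specially constructed pair potentials [15]. These results do not cover vortices, whose metric and potential are both many-body, of infinite range, and known only through a nonlinear field equation.

Our proof is a Peierls argument, with an induction on contour size in the spirit of Pirogov–Sinai theory [16]. In place of a cluster expansion we use Shearer's inequality [17], which was applied to long-range order in the hard-core model in [18], and a procedure for joining independent samples of the gas. The joining adapts two ideas from potential theory: screening constructions for Coulomb systems [19] and the replacement of a continuous charge by unit point charges [20].

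Section 2 defines the model and states the result. Sections 3–5 show that vortex configurations can be cut and joined at small cost. Sections 6 and 7 use this to construct the thermodynamic limit and prove the transition.

## 2 The thermodynamical model

We work on a flat square torus $\mathbb T$ of side $L$ and area $A=L^2$. A configuration $D$ is a set of $N$ points, also regarded as a counting measure. A critically coupled solution with zeros $D$ exists exactly when $4\pi N<A$, and is unique up to gauge [1]. We call such $D$ admissible. Writing $w=e^h=|\phi|^2$, we have $B=(1-w)/2$ and

$$\Delta h=w-1+4\pi D,\qquad \int(1-w)=4\pi N.\tag{1}$$

Put $E_D(X)=\int_Xw(1-w)$ and $E(D)=E_D(\mathbb T)$. By (1) the potential equals $4\pi\lambda N-\lambda E(D)$. We integrate out the momenta and absorb all terms linear in $N$ into a dimensionless chemical potential $\mu$. The grand partition function of the model of [10] becomes

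$$\Xi=\int e^{\mu N-\beta E(D)}\det g(D)\,dD,\qquad dD=\sum_N\frac{d^2z_1\cdots d^2z_N}{N!},\qquad \beta=-\frac\lambda T.\tag{2}$$

Here $g$ is the $N\times N$ Hermitian metric, and the integral is over admissible $D$. The pressure divided by $T$ is $p_L(\mu)=A^{-1}\log\Xi$. The density $\rho_L=p_L'$ is continuous and strictly increasing.

**Theorem.** *(i) For all real $\beta$ and $\mu$, the limit $p(\mu)=\lim_{L\to\infty}p_L(\mu)$ exists.*

*(ii) There is $\beta_0$ such that the following holds for $\beta\ge\beta_0$. Put*

$$\rho_g=\exp(-\beta^{1/10}),\qquad \rho_\ell=\frac{1-\beta^{-3/20}}{4\pi},$$

*and let $\mu_g,\mu_\ell$ be the chemical potentials at which $\rho_L$ takes these values. For all sufficiently large $L$,*

$$0<\mu_\ell-\mu_g\le C_\beta/A.\tag{3}$$

*As $L\to\infty$ both tend to a point $\mu_c$, where $p'(\mu_c-)\le\rho_g$ and $p'(\mu_c+)\ge\rho_\ell$.*

The order $1/A$ cannot be improved, since $\rho_L'=\mathrm{Var}(N)/A\le A$.

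Below, $c$ and $C$ are positive absolute constants, $B(x,r)$ is a disc, and $\langle\cdot\rangle$ is an expectation. We need four elementary properties of (1).

*Comparison.* If $\Delta u\ge e^u-1+4\pi D$, then $D$ is admissible and $u\le h$, by integration and the maximum principle. Supersolutions lie above $h$, and the same holds on subdomains with ordered boundary values. In particular $h\le0$, and adding vortices lowers $h$.

*Mean values.* Since $h+|x|^2/4$ is subharmonic,

$$h(x)\le\frac1{\pi r^2}\int_{B(x,r)}h+\frac{r^2}8,\qquad w(x)\le C\int_{B(x,1)}w.\tag{4}$$

*Decay.* Suppose $B(x,\sqrt{8M}+s)$ contains no vortex and $|h|\le M$ on it. Then $|h(x)|\le Ce^{-s/2}$. Indeed $\Delta|h|\ge\frac12\min(|h|,1)$ there. The barrier $1+|y-y_0|^2/8$ gives $|h(y_0)|\le1$ on $B(x,s)$, and the barrier $I_0(|y-x|/\sqrt2)/I_0(s/\sqrt2)$ gives the claim.

*Interfaces.* The function $w$ is Lipschitz with an absolute constant, and

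$$|\nabla w(x)|+|\Delta w(x)|\le C\,E_D(B(x,3)).\tag{5}$$

To see this, write $w=|f|^2e^\psi$ locally, with $f$ holomorphic, $\Delta\psi=w-1$ and $\psi$ bounded in $C^1$. Cauchy's estimates bound the left side of (5) by $C\sup_{B(x,1)}w$. If the right side is small, $w$ therefore stays on one side of $1/2$ in $B(x,2)$. Use (4) when $w\le1/2$, and interior estimates for $\Delta h=w-1$ when $w\ge1/2$.

Let $Q$ be a square and $\mathcal E$ the value of $E_D$ on its 3-neighbourhood. The Sobolev–Poincaré inequality and (5) give $\|w-\bar w\|_{L^2(Q)}\le C\mathcal E$, where $\bar w$ is the mean. Since $\int_Q\bar w(1-\bar w)=E_D(Q)+\int_Q(w-\bar w)^2$,

$$\min\left(\int_Qw,\ \int_Q(1-w)\right)\le C(\mathcal E+\mathcal E^2).\tag{6}$$

## 3 The volume form

Let $P$ be a finite set, and let $u\le0$ satisfy $\Delta u\ge-1+4\pi P$. For $v\in\mathbb C^P$ define

$$g_P[u](v)=\frac1\pi\min_\eta\int\left(e^u|\eta|^2+4|\bar\partial\eta|^2\right).\tag{7}$$

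Here $\eta$ is $H^1$ apart from poles $v_i/(z-z_i)$ at the points $z_i\in P$, and $\bar\partial\eta$ is computed away from the poles.

In Samols' description [2], a tangent vector to the moduli space has $\dot\phi=\phi\eta$ and $\dot A_{\bar z}=-i\bar\partial\eta$. Its residues are minus the vortex velocities, and $\Delta\eta=w\eta$ away from them. This is the Euler–Lagrange equation of (7), and the integral in (7) is the $L^2$ norm of the tangent vector. Thus $g(D)=g_D[h]$, and $g_P[h]$ is its principal submatrix on $P\subset D$. For a region $S$ we write $g_S(D)$ for the submatrix on $D\cap S$.

The form (7) increases with $u$. For one vortex, $\eta=\partial h$ and (1) give $g=1$. Hence all diagonal entries of $g(D)$ are at most 1, and so are all its principal minors.

Let $\eta_v$ be the minimizer in (7). Put $\Pi=\pi^{-1}e^u\sum_k|\eta_{v_k}|^2$, where $(v_k)$ is an orthonormal basis for $g=g_P[u]$. The inequality $\log\det M\le\operatorname{tr}(M-1)$ shows that, for a positive form $g'$ and a real function $V$,

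$$g'(v)\le g(v)+\frac1\pi\int Ve^u|\eta_v|^2\ \text{ for all }v\quad\Longrightarrow\quad\log\frac{\det g'}{\det g}\le\int V\Pi.\tag{8}$$

**Lemma 1.** *(a) $\Pi\le C$.*

*(b) If $D^0\subset D^1$ are admissible, then*

$$\log\frac{\det g(D^1)}{\det g(D^0)}\ge-C\int(h^0-h^1)+\sum_{z\in D^1\setminus D^0}\left(h^1_{\rm reg}(z)-C\right),\tag{9}$$

*where $h_{\rm reg}(z)=\lim_{x\to z}\left(h(x)-\log|x-z|^2\right)$.*

*(c) There are constants $r_0,\varepsilon_0>0$ such that, for the metric $g(D)$, we have $\int_{\mathcal B}\Pi\ge1/2$ on every disc $\mathcal B$ of radius $r_0$ where $w\le\varepsilon_0$.*

*Proof.* (a) Normalize $g(v)=1$ and put $a=\bar\partial\eta_v$. The Euler–Lagrange equation is $4\partial a=e^u\eta_v$, so $a$ is bounded in $H^1$, and hence in $L^4$ on $B(x,1)$. On this disc $\eta_v$ is the sum of a meromorphic function $f$ and the Cauchy transform of $a$, which is bounded. The function $u+\log|f|^2+|y-x|^2/4$ is subharmonic, so $e^u|f|^2(x)\le C\int_{B(x,1)}e^u|f|^2\le C$. Finally, $\pi\Pi(x)$ is the supremum of $e^u|\eta_v|^2(x)$ over unit vectors $v$.

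(b) Interpolate linearly from $h^0$ to $h^1$ in $1/\delta$ steps. By (8) and (a), each step lowers $\log\det g_{D^0}[u]$ by at most $C\int(e^{\delta(h^0-h^1)}-1)$. Letting $\delta\to0$ gives the integral in (9).

The remaining ratio $\det g(D^1)/\det g_{D^0}[h^1]$ is the reciprocal of the principal minor of $g(D^1)^{-1}$ on the new vortices. Letting $x\to z$ in (a) bounds the diagonal entries of this minor by $C\exp(-h^1_{\rm reg}(z))$. Apply Hadamard's inequality.

(c) The pairs $(\xi,\alpha)=(\phi\eta,2\bar\partial\eta)$ form the $L^2$ kernel of $\mathcal T(\xi,\alpha)=2\bar\partial_A\xi-\phi\alpha$. The minimizers are the pairs orthogonal to those with pole-free $\eta$. Also $\mathcal T\mathcal T^*\ge2B+w=1$.

Centre $\mathcal B$ at 0. It carries a holomorphic frame $e$ with $\log|e|^2=-|z|^2/4+O(\varepsilon_0r_0^2)$. Take $\xi_0=\chi(c_0+c_1z)e$, where $\chi$ is a cutoff to $\mathcal B$, with $c_0,c_1$ chosen so that $\|\xi_0\|=1$ and $\int\bar\phi\xi_0=0$. Then $\|\mathcal T(\xi_0,0)\|\le Ce^{-cr_0^2}$. For pole-free $\eta$, Poincaré's inequality gives $|\int\bar\xi_0\phi\eta|\le Cr_0\sqrt{\varepsilon_0}\,\|\bar\partial\eta\|$.

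Choose $r_0$ large and then $\varepsilon_0$ small. The projection of $(\xi_0,0)$ onto the minimizers is then within $1/10$ of it, so at least half of its squared norm comes from $\int_{\mathcal B}w|\eta|^2$. ∎

## 4 The screening length

Perturbations of $h$ are screened by the mass term $w$, which is small in the condensed phase. We show that enough screening survives with high probability.

Tile $\mathbb T$ by boxes of a large side $R$. Two boxes touch if they share a point, and $d$ is the corresponding graph distance. For a set $X$ of boxes, $|X|$ is their number and $X^{(k)}$ is its $k$-neighbourhood. Its *outer layer* is $X^{(1)}\setminus X$, and its *inner layer* consists of the boxes of $X$ touching the outer layer. Put

$$q=R^{7/4},\qquad K=\lceil\log^{10}R\rceil.$$

We write $a\lesssim b$, or $a=O^*(b)$, for a bound by $C(\log R)^Cb$.

A box $b$ is *screened* if $\int_bw\ge\log^{-3}R$. It is *dry* if $w\ge1/2$ throughout $b^{(2)}$. By (4) and the decay estimate,

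$$\int_{b^{(k)}}|h|\le Ck^4R^4\quad(b\text{ screened},\ k\ge1),\qquad \sup_{b^{(1)}}|h|\le Ce^{-R/2}\quad(b\text{ dry}).\tag{10}$$

Testing (1) against a cutoff gives

$$4\pi D(X)\le\int_{X^{(1)}}(1-w)+CR^{-2}\int_{X^{(1)}\setminus X}|h|.\tag{11}$$

**Lemma 2.** *If $|\beta|+|\mu|\le q$, the probability that no box of a given set $X$ is screened is at most $e^{-4q|X|}$.*

*Proof.* Call a disc $B(z,r)$ with $z\in D$ *dark* in either of two cases:

- $r=R/8$ and $B(z,2r)$ lies in an unscreened box;
- $r=2^kR$ with an integer $k\ge-9$, and $h\le-r^2$ on the disc.

We claim that each unscreened box lies in $B(z,Cr)$ for some dark disc. This is clear if there is a vortex within $R/4$ of its centre $x$.

Otherwise, work on the universal cover and put $s(y)=\operatorname{dist}(y,D)$. We find $y$ with $|h(y)|\ge25s(y)^2$ and $|y-x|\le20s(y)$. If $y=x$ fails, maximize $|h(y)|-|y-x|^2/16$ over the closed set $\{|h|\le25s^2\}$. At the maximum $w(y)\le w(x)\le1/2$, so this function has positive Laplacian. The maximum is therefore on the boundary of the set, and has both properties.

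With $s=s(y)$, the function $h$ is superharmonic on $B(y,s)$, so its mean there is at most $-25s^2$. Using (4) with radius $3s$ gives $h\le-s^2$ on $B(y,2s)$. The vortex $z$ nearest to $y$ satisfies $R/4\le|z-x|\le21s$, and is the centre of a dark disc with $s/4<r\le s/2$. This proves the claim.

Suppose no box of $X$ is screened. Vitali's lemma gives disjoint dark discs $B(z_i,r_i)$, $1\le i\le k$, each within $Cr_i$ of $X$, with $\sum r_i^2\ge cR^2|X|$. Delete their centres to obtain $D'$.

Put $\gamma=1/\log R$. On one of the discs, with Dirichlet Green operator $G$, the function

$$h+2\gamma\log\frac r{|x-z|}-G\left[w\left(\frac r{|x-z|}\right)^{2\gamma}\right]$$

is a subsolution for $D'$ and equals $h$ on the boundary. The last term is $O(\log^{-2}R)$ for both kinds of dark disc. Hence $h'-h\ge\gamma$ on each $B(z_i,r_i/2)$.

By (1), the integral of $w'$ over the discs is at most $Ck$. By (4), the half-size discs therefore contain at least $c\sum r_i^2$ disjoint discs to which Lemma 1(c) applies for $D'$. Using (8) with $V=w/w'-1$,

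$$\det g(D)\le\det g_{D'}[h]\le e^{-c\gamma\sum r_i^2}\det g(D').$$

Also $|E(D)-E(D')|\le4\pi k$. Integrating over the deleted points and summing over the radii bounds the probability by

$$e^{-c\gamma R^2|X|}\sum_k\frac1{k!}\left(\sum_rC|X|r^2e^{4\pi q-c\gamma r^2}\right)^k\le e^{-4q|X|}.\qquad∎$$

Call a set $U$ of boxes *closed* if every connected set of boxes outside $U$ and touching it has more than half of its boxes screened. In particular the outer layer of $U$ is screened.

Given a set $\Gamma$, consider the sets $U\supset\Gamma$ whose components all meet $\Gamma$, and for which at least half of $U\setminus\Gamma$ is unscreened. Choose a maximal one by a fixed rule and call it the *hull* of $\Gamma$. Maximality implies that it is closed.

There are at most $C^k$ connected sets of $k$ boxes containing a given box. For fixed $\Gamma$, Lemma 2 thus gives $\langle e^{q|U\setminus\Gamma|}\rangle\le\exp(Ce^{-q}|\Gamma|)$. For random $\Gamma$, the relative entropy inequality and the same counting give

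$$\langle|U\setminus\Gamma|\rangle\le H(\Gamma)/q+e^{-q}\langle|\Gamma|\rangle,\qquad H(U\mid\Gamma)\le C\langle|U|\rangle,\tag{12}$$

where $H$ is Shannon entropy. The term $H(\Gamma)/q$ is absent if $\Gamma$ is independent of $D$.

**Lemma 3.** *Let $U$ be closed, and let $X$ be a set of boxes whose outer layer lies in $U^{(k)}$. Suppose $f$ is continuous on $X$, with $0\le f\le M$ and $\Delta f\ge wf/\tau$, where $1\le\tau\le C\log^5R$. Then on each box $b\in X$,*

$$f\le M\exp\left[-\kappa\left(d(b,U)-2k-2\right)\right],\qquad\kappa=c\log^{-8}R.$$

*Proof.* Suppose $d(b,U)>k+1$, so that $b^{(1)}\subset X$. Let $f^*$ be the maximum of $f$ on $b^{(1)}$. If $f^*>0$, the strong maximum principle gives $\max_bf<f^*$.

If $b$ is screened, choose $0\le V\le w1_b/\tau$ with integral $a=1/(\tau\log^3R)$. Let $G$ be the Green operator of the disc inscribed in $b^{(1)}$. Then $GV\le1$ on that disc and $GV\ge ca$ on $b$. Comparison with $f^*(1-\frac12GV)$ gives $\max_bf\le(1-ca)f^*$.

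Starting from $b$, move repeatedly to the touching box with the largest maximum, until the distance to $U$ is $k+1$. This path is self-avoiding. Continue it by a shortest path until it touches $U$. Since $U$ is closed, at least $d(b,U)/2-k-1$ of the original steps start from screened boxes. ∎

## 5 The gluing of configurations

We first join pieces of different configurations across a gap containing no vortices.

**Lemma 4.** *Let $D_j$ be configurations on tori $\mathbb T_j$. Let $S_j\subset\mathbb T_j$ be a set of boxes whose inner layer is screened, and let $U_j$ be a closed set containing its outer layer. Let $m_j$ count the boxes of the inner layer that are not dry.*

*Suppose the sets $S_j^{(K)}$ are embedded disjointly in $\mathbb T$ by translations. Then $D^0=\bigcup_j(D_j\cap S_j)$ is admissible, $w^0\ge w_j/2$ on $S_j$, and*

$$\log\det g(D^0)\ge\sum_j\left[\log\det g_{S_j}(D_j)-O^*(|U_j|)\right],\tag{13}$$

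$$\Big|E(D^0)-\sum_jE_{D_j}(S_j)\Big|\le\sum_j\left(CR^4m_j+R^{-9}|U_j|\right),\tag{14}$$

$$\int_{S_j\setminus U_j^{(K)}}|w^0-w_j|\le R^{-9}|U_j|.\tag{15}$$

*Proof.* Let $\hat h_j\ge h_j$ be the solution on $\mathbb T_j$ with only the vortices $D_j\cap S_j$. Outside $S_j$ the function $|\hat h_j|$ is subharmonic and at most $|h_j|$. By (10) and the maximum principle it is at most $CR^2$ outside $S_j^{(1)}$. The decay estimate then makes $\hat h_j$ and its gradient $O(e^{-R})$ outside $S_j^{(K-1)}$.

Choose cutoffs $\chi_j$ equal to 1 on $S_j^{(K-1)}$ and supported in $S_j^{(K)}$. Complete them so that $\chi_0^2+\sum\chi_j^2=1$, with all derivatives on scale $R$. The functions $\sum\chi_j\hat h_j\mp Ce^{-R}$ are a subsolution and a supersolution for $D^0$. Hence $D^0$ is admissible, and $f_j=|h^0-\hat h_j|\le Ce^{-R}$ on $S_j^{(K)}$.

On $S_j$, Kato's inequality gives $\Delta f_j\ge w_jf_j/2$. Lemma 3 yields

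$$\int_{S_j^{(K)}}f_j\lesssim R^2e^{-R}|U_j|.$$

Take a minimizer $\eta$ for $D^0$ and use $\chi_j\eta$ as trial functions for the pieces. We have

$$\sum_{j\ge0}4|\bar\partial(\chi_j\eta)|^2=4|\bar\partial\eta|^2+\sum_{j\ge0}|\nabla\chi_j|^2|\eta|^2,$$

and $w^0\ge1/2$ where the cutoffs vary. So (8) applies to the direct sum of the metrics of the pieces, with $V=C\sum f_j1_{S_j^{(K)}}+C\sum|\nabla\chi_j|^2$. Lemma 1(a) and monotonicity of (7) give (13).

On $S_j$, the difference $\delta_j=\hat h_j-h_j$ satisfies $0\le\delta_j\le|h_j|$ and $\Delta\delta_j=\hat w_j-w_j\ge w_j\delta_j$. Away from the inner layer it is at most $CR^2$, by (10) and subharmonicity. Lemma 3, together with the bound on $\int f_j$, gives (15).

Test $\Delta\delta_j=\hat w_j-w_j$ against a cutoff rising across the inner layer. Test (1) for $D^0$ against a cutoff rising across the outer layers. These bound $\int_{S_j}(\hat w_j-w_j)$, and the integral of $1-w^0$ over the gap, by $C$ times the integral of $|h_j|+e^{-R}$ over the layers. Now (10) gives (14). ∎

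For condensed pieces the gap creates interfaces, which cost as much as those we wish to remove. The next lemma eliminates them by filling the gap with vortices.

**Lemma 5.** *In Lemma 4, take two pieces on $\mathbb T$ itself, with $U_j\cap S_j=\emptyset$. Put*

$$Z=\mathbb T\setminus(S_1\cup S_2),\qquad m=|Z|+|U_1|+|U_2|,\qquad J_j=S_j\cap Z^{(K+3)},$$

*and let $3\le W\le R/4$. There is a random set $P\subset Z^{(K+2)}$ whose law depends only on $D^0,Z,W$ and has density at most $2^{|Z^{(K+2)}|}$ with respect to $dD$. The configuration $D^1=D^0\cup P$ is admissible, $D^1(Z^{(K+2)})\lesssim R^2m$, and*

$$\langle\log\det g(D^1)\rangle\ge\log\det g(D^0)-O^*(R^2m),\tag{16}$$

$$E(D^1)\le\sum_jE_{D_j}(S_j)+O^*\left(\frac{mR}W+\sum_j\left[\frac WRE_{D_j}(J_j)+\frac1R\int_{J_j}w_j\right]\right).\tag{17}$$

*Proof.* Let $Y_s$ be the set of points within sup-norm distance $s$ of $Z$. Put $Y=Y_s$, where $s\in[(K+1)R,(K+2)R]$ is chosen at the end.

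*Placing the vortices.* In each box $b$ consider the measure $w^01_{Y\cap b}/4\pi$. If its mass is below $\log^3R+1$, add nothing. Otherwise write it as $\nu'+\nu''$, both proportional to it, where $\nu'$ has integer mass and $\nu''$ has mass in $[\log^3R,\log^3R+1)$.

Order the points of $b$ lexicographically by their successive dyadic subsquares, and cut $\nu'$ into consecutive pieces of unit mass. Sample one point independently from each piece, obtaining $P_b$.

Assign to each piece the smallest dyadic square containing it. This square has side at least 1, and no square is assigned more than three times. For fixed $x$, the oscillation of $\log\max(|x-y|,1)$ on a square of side $a$ at distance $r$ from $x$ is at most $C\min(\log R,a/r)$. The squared oscillations on the pieces thus sum to at most $C\log^3R$.

Apply Hoeffding's inequality on a net of points $x\in b^{(2)}$ with mesh $R^{-2}$. With probability at least $1/2$,

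$$e_b(x):=2\int\log|x-y|\,d(P_b-\nu')(y)=O(\log^2R)-2\sum_{z\in P_b}\log_+\frac1{|x-z|}$$

throughout $b^{(2)}$. Condition on this event in each box, and put $P=\bigcup P_b$. The pieces are disjoint and have density at most 1, which gives the stated density bound. The count of vortices follows from $|P|\le R^2|Z^{(K+2)}|$, (10) and (11).

*A subsolution.* Let $\chi_b$ be a cutoff supported in $b^{(1)}$ and equal to 1 within $R/2$ of $b$. Then

$$\Delta(\chi_be_b)\ge4\pi(P_b-\nu')-CR^{-2}\log^2R\;1_{b^{(1)}}.$$

We use $\nu''$ to absorb the error. With $r=3R$, let $k(x)=\log(r^2/|x|^2)-1+|x|^2/r^2$ for $|x|\le r$, and $k=0$ elsewhere. The function $\psi_b=\frac12k*\nu''$ satisfies $0\le\psi_b\le C\log^4R$ and

$$\Delta\psi_b\ge-2\pi\nu''+cR^{-2}\log^3R\;1_{b^{(1)}}.$$

Put $t=\log^5R$ and $u=h^0-t+\sum_b(\chi_be_b+\psi_b)$. Then $e^u\le R^{-2}w^0$, and $R^{-2}w^0\le2\pi\nu''$ on each filled set $Y\cap b$. It follows that $u$ is a subsolution for $D^1$. Thus $D^1$ is admissible, and $f=h^0-h^1$ obeys

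$$0\le f\le2t+2\sum_{z\in P}\log_+\frac1{|x-z|}.$$

*The determinant.* On $S_j\setminus Z^{(K+3)}$ we have $\Delta f=w^0(1-e^{-f})\ge w_jf/Ct$. Lemma 3 gives $\int f\lesssim R^2m$. For $z\in P$,

$$h^1_{\rm reg}(z)\ge h^0(z)-2t-2\sum_{z'\in P\setminus\{z\}}\log_+\frac1{|z-z'|}.$$

The intensity of $P$ is at most $w^0$, its two-point intensity is bounded, and $w^0|h^0|\le1$. So (9) gives (16).

*The energy.* Since $\int(w^0-w^1)=4\pi|P|$,

$$E(D^1)\le E_{D^0}(Y^c)+\left(\int_Yw^0-4\pi|P|\right)+2\int_{Y^c}w^0(w^0-w^1).$$

The first term is controlled by (15), and the second is $O^*(m)$.

For the third, take a cutoff $\zeta$ rising from 0 on $Y_{s+1}$ to 1 off $Y_{s+2}$. Take a cutoff $\theta$ rising from 0 on $Y_{s+W}$ to 1 off $Y_{s+2W}$. The function $\varphi=\theta+(1-\theta)\zeta w^0$ is at least $\zeta w^0$. On its support $\Delta f=w^0-w^1\ge0$ and $f\le2t$. Hence

$$\int_{Y^c}w^0(w^0-w^1)\le\int_{Y_{s+2}\setminus Y_s}w^0+2t\int|\Delta\varphi|\lesssim\int_{Y_{s+2}\setminus Y_s}w^0+\int_{Y_{s+2W}\setminus Y_s}\left(W^{-2}+|\nabla w^0|+|\Delta w^0|\right).$$

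Average over $s$ and choose a value at which the right side is at most its mean. By (5) and (15), this gives (17). ∎

## 6 The thermodynamic limit

For a random configuration with density $\varrho$ relative to $dD$, let $\mathcal S=-\langle\log\varrho\rangle$ be its entropy. If a set of boxes $S$ is determined by a discrete random variable $\omega$, define

$$\mathcal F_\mu(S\mid\omega)=\mathcal S(D\cap S\mid\omega)+\left\langle\log\det g_S(D)-\beta E_D(S)+\mu D(S)\right\rangle.$$

For the Gibbs measures (2) these quantities are finite, since $N$ and $\varrho$ are bounded and $x\log x$ is bounded on $(0,1]$. We use four properties.

**(a)** Every law on admissible configurations has $\mathcal F_\mu(\mathbb T)\le Ap_L(\mu)$, with equality for the Gibbs measure. This is the Gibbs variational principle.

**(b)** $\mathcal F_\mu$ is subadditive on disjoint sets, by subadditivity of entropy and Fischer's determinant inequality. Conditioning on a further variable lowers it by at most the Shannon entropy of that variable, and never raises it.

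**(c)** Comparison with a Poisson process of intensity $R^{-2}$, and $\det g_S\le1$, give

$$\mathcal F_\mu(S\mid\omega)\le\left\langle|S|+(|\mu|+2\log R)D(S)-\beta E_D(S)\right\rangle.\tag{18}$$

**(d)** For the Gibbs measure and deterministic $S$,

$$\mathcal F_\mu(S)\ge p_L(\mu)\operatorname{area}(S).\tag{19}$$

This is Shearer's argument. Entropy and the logarithm of a principal minor are submodular, so $\mathcal F_\mu$ is submodular. Order the boxes. Then $\mathcal F_\mu(S)$ is at least the sum over $b\in S$ of the increment of $\mathcal F_\mu$ when $b$ is added to all earlier boxes. Average over the translates of $S$.

*Proof of part (i).* Fix $\beta,\mu$. For each large $L$ choose $R\in[R_1,2R_1]$ dividing $L$, with $R_1$ fixed and large enough for the lemmas to apply. Let $U$ be the hull of the $(K+1)$-neighbourhood of one row and one column of boxes, and put $S=\mathbb T\setminus U$.

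By (10)–(12), (b) and (18), $\mathcal F_\mu(S\mid U)\ge L^2p_L-C'L$, with $C'$ independent of $L$. Place $\lfloor L'/L\rfloor^2$ independent copies of $D\cap S$ in a torus of side $L'$. Lemma 4 and (a) give

$$L'^2p_{L'}\ge\lfloor L'/L\rfloor^2(L^2p_L-C''L).$$

So $\liminf_{L'}p_{L'}\ge p_L-C''/L$. Since $0\le p_L\le e^\mu+|\beta|/4$, the limit exists. ∎

## 7 The phase transition

Take $\beta$ large, and then $L$ large depending on $\beta$. Choose $R\in[\beta^{0.6},2\beta^{0.6}]$ dividing $L$, and put

$$\Theta=\beta^{0.5},\qquad W=\beta^{0.15},\qquad\varepsilon=1-4\pi\rho_\ell=\beta^{-0.15}.$$

Then $q\ge\beta^{1.05}$. Let $\mu\in(\mu_g,\mu_\ell)$ be the chemical potential at which the density is $1/8\pi$, and let $D$ be a Gibbs sample there. We shall show that large interfaces in $D$ are extremely rare.

### Preliminary bounds

The $N$-vortex moduli space has volume $A(A-4\pi N)^{N-1}/N!$ [6], and $E(D)\le A-4\pi N$. Keeping only $N=\lfloor A/(4\pi+\beta^{-1})\rfloor$ in (2) gives $p_L(\mu')\ge\mu'N/A-\log\beta$ for every $\mu'$.

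Since $\mathcal S\le A$, we also have $0\le p_L(\mu')\le1+\mu'\rho_L-\beta\langle E\rangle/A$. When $\rho_L\le\rho_\ell$, the difference $N/A-\rho_L$ is at least $c\varepsilon$. Finally, convexity gives $\rho_g\le p_L(\mu_g+1)\le e^{\mu_g+1}$. Together these show that throughout $[\mu_g,\mu_\ell]$,

$$|\mu'|\le\beta^{0.16},\qquad\langle E\rangle\le2A\beta^{-1}\log\beta.\tag{20}$$

In particular Lemma 2 applies at all these chemical potentials.

### Contours

Call a box $b$ *wet* if $E_D(b^{(3)})\le\Theta$ and the mean of $w$ on $b^{(2)}$ is at most $1/2$. Call it *mixed* if it is neither wet nor dry. The Lipschitz bound and (6) give the following facts.

- A wet box has $\int_{b^{(2)}}w\le C\Theta^2$, so it cannot touch a dry box.
- A mixed box has $E_D(b^{(3)})\ge c$, since otherwise $w\ne1/2$ throughout $b^{(2)}$.
- A mixed box with $E_D(b^{(3)})\le\Theta$ has $\int_{b^{(2)}}(1-w)\le C\Theta E_D(b^{(3)})$, so it cannot touch a wet box.
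- Consequently every mixed box has $\int_b(1-w)\le CR^2\Theta^{-1}E_D(b^{(3)})$.

A *cluster* is a connected component of the $2K$-neighbourhood of the mixed boxes. Fix an integer $1\le n\le L/3R$, and call a cluster *small* if it fits in a block of $n\times n$ boxes. Any other cluster is *large*, and contains at least $k_n=\max(1,n/5K)$ mixed boxes.

Fill the holes of the small clusters and call their union $\mathcal H$. The filled clusters are nested or disjoint, and none meets a large cluster. The boxes along the outer boundary of a filled cluster form a connected set containing no mixed box. They are therefore all dry or all wet.

Relabel each maximal filled cluster by this type, and call the resulting labelling $\sigma$. It divides the torus into a gas region $G$, a liquid region $F$, and the set $\mathcal M$ of mixed boxes in large clusters. The regions $G$ and $F$ do not touch.

Let $\Gamma$ consist of the boxes of $\mathcal M$ touching $F$, and let $U$ be the hull of $\Gamma^{(3)}$. Put $\omega=(\sigma,U)$ and

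$$S_g=G\setminus\mathcal M^{(3)},\qquad S_\ell=F\setminus U,\qquad S_0=\mathbb T\setminus(S_g\cup S_\ell).$$

Since $F\cap\mathcal M^{(k)}=F\cap\Gamma^{(k)}$, we have $S_0=\mathcal M^{(3)}\cup(F\cap U)$. The inner layer of $S_g$ is dry. The inner layer of $S_\ell$ is screened, and its outer layer lies in $U$.

Write $A_i$ and $N_i$ for the expected area and vortex number of $S_i$. Put $E_0=\langle E_D(S_0)\rangle$, $M_n=\langle|\mathcal M|\rangle$ and $H=H(\sigma)$. The facts above and (10)–(12) give

$$E_0\ge c\left(M_n+\Theta\langle|\Gamma|\rangle\right),\qquad\langle|U|\rangle\le C\langle|\Gamma|\rangle+H/q,\qquad N_0\le C\beta^{0.7}E_0+C\beta^{0.15}H.\tag{21}$$

For the last bound, note that each box of $S_0^{(1)}$ lies in $\mathcal M$, lies in $U^{(1)}$, or is dry and lies in $\mathcal M^{(4)}$.

### Comparison with the pure phases

We claim that

$$\mathcal F_{\mu_g}(S_g\mid\omega)\le p_L(\mu_g)A_g+O^*(M_n+H),\tag{22}$$

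$$\mathcal F_{\mu_\ell}(S_\ell\mid\omega)\le p_L(\mu_\ell)A_\ell+O^*\left(\beta^{1.45}\langle|\Gamma|\rangle+\beta^{0.7}H\right).\tag{23}$$

In each case the functional is evaluated on the law of $D$.

For $i=g$ or $\ell$, take an independent Gibbs sample $D'$ at $\mu_i$, with functional $\mathcal F'$. Let $U'$ be the hull, for $D'$, of $\Gamma'=S_i^{(2K+1)}\setminus S_i$. Split the complement of $S_i$ into its part $Z$ in $U'$ and its part $S'$ outside $U'$. Given $\omega$, that complement is deterministic and $D'$ is still a Gibbs sample. So (19) and (b) give

$$p_L(\mu_i)(A-A_i)\le\mathcal F'_{\mu_i}(S'\mid\omega,U')+\mathcal F'_{\mu_i}(Z\mid\omega,U')+C\langle|U'|\rangle.\tag{24}$$

Also $\langle|U'|\rangle\le2\langle|\Gamma'|\rangle$ by (12).

Given $\omega$ and $U'$, the pieces $D\cap S_i$ and $D'\cap S'$ are independent, so their entropies add. We join them and apply (a) at $\mu_i$. Combined with (24), this bounds $\mathcal F_{\mu_i}(S_i\mid\omega)-p_L(\mu_i)A_i$ by the last two terms of (24) plus the cost of joining.

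*The gas.* Use Lemma 4, with the hull of $\mathcal M^{(3)}$ as the closed set for $D$. Here $|\Gamma'|\lesssim|\mathcal M|$, and $m_j=0$ for the piece $S_g$.

By (1) and the Lipschitz bound, a given box fails to be dry for $D'$ with probability at most $CR^2\rho_g$. By (12), the expected number of such boxes in $U'^{(1)}$ is at most $R^{-20}\langle|\Gamma'|\rangle$. This makes $\beta$ times the error in (14) negligible. By (10) and (11) it also gives $\langle D'(Z)\rangle\le R^{-9}\langle|\Gamma'|\rangle$. Now (12), (13) and (18) give (22).

*The liquid.* Use Lemma 4 followed by Lemma 5. Here $\langle m\rangle\lesssim\langle|U|\rangle$.

Filling the gap lowers the entropy by at most $O^*(R^2m)$. Indeed the density of $P$ is bounded as in Lemma 5, and identifying $P$ within $D^1$ costs at most $D^1(Z^{(K+2)})\log2$. This loss, (13), (16), the term $\mu_\ell|P|$ and the last two terms of (24) total $O^*(\beta^{0.16}R^2\langle m\rangle)=O^*(\beta^{1.36}\langle|U|\rangle)$.

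It remains to bound $\beta$ times the error in (17). Its first term is $O^*(\beta^{1.45}\langle|U|\rangle)$. The boxes of $J_1\cup J_2$ are of three kinds.

1. Boxes of $S_\ell$ in $\Gamma^{(K+6)}$ lie in large clusters and are wet. Each contributes at most $C\beta(W\Theta+\Theta^2)/R\le C\beta^{1.4}$.
2. Boxes of $S'$ lie in $U'^{(K+3)}$, and the subset $\Gamma'^{(K+3)}$ is independent of $D'$. By (1) and (20), each box of that subset contributes on average at most $C(WR\log\beta+\beta\varepsilon R)\le C\beta^{1.45}$.
3. All other boxes are within $K+3$ of $U\setminus\Gamma^{(3)}$ or $U'\setminus\Gamma'$. Each contributes at most $C\beta WR\le C\beta^{1.75}$. By (12), their expected number is $O^*(H/q+e^{-q}\langle|U|\rangle)$.

With (21), this proves (23).

### The Peierls estimate

By (a) and (b),

$$Ap_L(\mu)\le H(\omega)+\mathcal F_\mu(S_g\mid\omega)+\mathcal F_\mu(S_\ell\mid\omega)+\mathcal F_\mu(S_0\mid\omega).$$

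For $i=g,\ell$ we have $\mathcal F_\mu(S_i\mid\omega)=\mathcal F_{\mu_i}(S_i\mid\omega)+(\mu-\mu_i)N_i$. Convexity gives $p_L(\mu_i)\le p_L(\mu)-(\mu-\mu_i)\rho_i$. Insert (22) and (23), bound the last term by (18), and use (21) and $p_L\ge0$. With

$$\Delta_n=(\mu-\mu_g)(\rho_gA_g-N_g)+(\mu_\ell-\mu)(N_\ell-\rho_\ell A_\ell),$$

the result is

$$\Delta_n+\beta E_0\le O^*\left(\beta^{0.95}E_0+\beta^{0.7}H\right).\tag{25}$$

The labelling $\sigma$ is determined by $\mathcal M$ and the labels of the boxes touching it, or by one label if $\mathcal M$ is empty. There are at most $A(CK^2)^k$ choices of these data for a cluster with $k$ mixed boxes. Put $a=\beta^{0.2}$ and $\delta_n=e^{-ak_n/2}$. Then

$$H\le aM_n+\log\sum_\sigma e^{-a|\mathcal M|}\le aM_n+\log2+A\delta_n.$$

Since $M_n\le CE_0$, all multiples of $E_0$ on the right of (25) can be absorbed on the left. We obtain

$$\Delta_n+c\beta M_n\le\beta^{0.8}(1+A\delta_n).\tag{26}$$

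We now prove by induction on $n$ that $\Delta_n\ge0$. By (26) this implies $M_n\le1+A\delta_n$.

Suppose the latter bound holds at all earlier stages. A cluster that first becomes small at stage $k+1$ has at least $k/5K$ mixed boxes, and at most $(k+1)^2$ boxes after filling. Hence

$$\langle|\mathcal H|\rangle\le CK\sum_{k<n}k(M_k-M_{k+1})\le CK\sum_{k<n}M_k\le CK\left(n+AKe^{-a/2}\right).$$

For $\beta$ and then $L$ large, this gives $R^2\langle|\mathcal H|\rangle\le\rho_g^2A$.

The vortices of $S_g$ lie in $\mathcal H\cap G$, whose outer layer is dry. So $N_g\le C\rho_g^2A$ by (11). From (20), (21) and $H\le(A/R^2)\log3$ we get $N_0\le\beta^{-0.29}A$. Therefore

$$N_\ell\ge A/8\pi-C\beta^{-0.29}A.$$

The boxes of $S_\ell\setminus\mathcal H$ are wet, and $\langle\int(1-w)\rangle=A/2$. Therefore

$$A_\ell\le A/2+C\Theta^2R^{-2}A+\rho_g^2A\le A/2+C\beta^{-0.2}A.$$

Since $\varepsilon=\beta^{-0.15}$, these bounds give $N_\ell-\rho_\ell A_\ell\ge c\varepsilon A$.

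For $n=1$ there are no small clusters, so $N_g=0$ and $\Delta_1\ge0$. For $n>1$ we have $M_n\le M_1\le1+A\delta_1$. By (21), $A_0\le CR^2M_1+CA/q\le A/10$, so $A_g\ge A/3$. Thus

$$\Delta_n\ge\tfrac14(\mu-\mu_g)\rho_gA+c(\mu_\ell-\mu)\varepsilon A\ge0,$$

which completes the induction.

At the last stage, $n=\lfloor L/3R\rfloor$, we have $A\delta_n\le1$ for large $L$. The last inequality and (26) then give

$$\mu_\ell-\mu_g\le\frac{C\beta^{0.8}}{\rho_gA},$$

which is (3).

By (20), $\mu_g$ and $\mu_\ell$ have a common limit $\mu_c$ along a subsequence. Convexity and part (i) give $p'(\mu_c-)\le\rho_g$ and $p'(\mu_c+)\ge\rho_\ell$. A convex function has at most one such point, so the full sequences converge. This proves part (ii). ∎

## 8 Conclusions

The condensation predicted in [10] occurs in the full moduli space model and is of first order. At low temperature the isotherm is exactly flat between the densities $\rho_g$ and $\rho_\ell$. As $T/|\lambda|\to0$, this interval exhausts the allowed range $(0,1/4\pi)$. By (1), the mean of $|\phi|^2$ tends to 1 in the gas and to 0 in the condensate, so the coexisting phases approach the superconducting and normal states.

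No large jump is possible at high temperature. Since $0\le E\le A/4$, the function $p$ differs by at most $|\beta|/4$ from its value $p_0$ at critical coupling. The volume formula gives $\mu=\log p_0+4\pi p_0$, so $p_0''$ is bounded. Taking second differences bounds any density jump by $C\sqrt{|\beta|}$.

The theorem concerns the classical model (2), whose potential is of first order in $\lambda$, and not the full field theory. The constant $\beta_0$ is very large and the exponents are not optimized. We have not located the critical temperature, and we have not settled whether the type-II gas freezes.

## References

[1] S. B. Bradlow, Commun. Math. Phys. 135 (1990) 1; A. Jaffe and C. Taubes, *Vortices and Monopoles* (Birkhäuser, 1980).

[2] T. M. Samols, Vortex scattering, Commun. Math. Phys. 145 (1992) 149.

[3] P. A. Shah, Scattering of vortices at near-critical coupling, hep-th/9402075.

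[4] D. Stuart, Commun. Math. Phys. 159 (1994) 51.

[5] N. S. Manton, Statistical mechanics of vortices, Nucl. Phys. B400 (1993) 624.

[6] P. A. Shah and N. S. Manton, Thermodynamics of vortices in the plane, hep-th/9307165. The volume formula is equation (68).

[7] N. S. Manton and S. M. Nasir, Volume of vortex moduli spaces, hep-th/9807017.

[8] N. M. Romão, Gauged vortices in a background, hep-th/0503014.

[9] N. S. Manton, arXiv:2204.01389; N. S. Manton and S. Wang, arXiv:2212.06016.

[10] P. A. Shah, Phase transitions in a vortex gas, preprint DAMTP 94-86 (1994).

[11] D. Ruelle, Phys. Rev. Lett. 27 (1971) 1040.

[12] J. L. Lebowitz, A. Mazel and E. Presutti, cond-mat/9809145.

[13] Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825.

[14] D. Dereudre and C. Renaud-Chan, arXiv:2602.11078.

[15] OpenAI, A continuum temperature singularity for a radial pair potential, preprint (2026).

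[16] M. Zahradník, An alternate version of Pirogov–Sinai theory, Commun. Math. Phys. 93 (1984) 559.

[17] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A43 (1986) 23.

[18] D. Hadas and R. Peled, arXiv:2603.27144.

[19] E. Sandier and S. Serfaty, Commun. Math. Phys. 313 (2012) 635.

[20] R. S. Yulmukhametov, Approximation of subharmonic functions, Anal. Math. 11 (1985) 257.
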